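\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\pe}{P_{\mathrm{e}}}
\newcommand{\dpos}{d_{\mathrm{pos}}}
\newcommand{\dneg}{d_{\mathrm{neg}}}
\newcommand{\Npos}{N_{\mathrm{pos}}}
\newcommand{\Nneg}{N_{\mathrm{neg}}}
\newcommand{\Nerr}{N_{\mathrm{err}}}
\newcommand{\nusymm}{\nu_{\mathrm{symm}}}
\newcommand{\cmean}{c_{\mathrm{mean}}}
\newcommand{\cvar}{c_{\mathrm{var}}}
\newcommand{\cmax}{c_{\mathrm{max}}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}

\begin{document}

\title{A Short Analysis of Separate Decoding \\ of Items in Noisy Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
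In group testing, a few defective items are to be found among many by testing pools of items. Scarlett and Cevher showed that deciding on each item separately comes within a factor $\log 2$ of the optimal number of tests under symmetric noise, for exact recovery at low sparsity and for partial recovery at every sublinear sparsity. They also proved bounds for general noise and a converse. We give a short, self-contained proof of all of these results, with the same constants. The main step is a moment inequality for a single test that holds for every noise model, because one of $k$ interchangeable defectives carries at most $1/k$ units of $\chi^2$-information about the outcome. Negative exponents in this inequality give achievability, and positive exponents give the converse. The model-by-model concentration estimates and expansions of the original proof are not needed, and neither are two of its three assumptions on general noise.
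\end{abstract}

\section{Introduction}

In group testing, an unknown set $S \subset \{1,\dotsc,p\}$ of defective items must be identified from tests on pools of items. The problem originated in blood screening \cite{Dor43} and now has uses in communication and computing \cite{AJS19}. A pool is described by its indicator vector $(X_1,\dotsc,X_p)$, and without noise its outcome is
\begin{equation}
 Y = \bigvee_{j \in S} X_j. \label{eq:noiseless}
\end{equation}
We consider $n$ pools, all chosen before any outcome is seen, and ask how small $n$ can be.

One of the cheapest decoders, due to Malyutov and Mateev \cite{Mal80}, runs a separate likelihood ratio test for each item. Scarlett and Cevher \cite{SC18} extended its guarantees from a bounded number of defectives to a growing number. The purpose of this paper is to prove their results more simply.

\subsection{Problem Setup}

The set $S$ is uniform among the subsets of size $k$. The test matrix $\Xv \in \{0,1\}^{n\times p}$ has independent Bernoulli entries with mean $q = \nu/k \in (0,1)$, and $\Xv_j$ denotes its $j$-th column. Given $S$ and $\Xv$, the outcomes $\Yv \in \{0,1\}^n$ are independent. Each is drawn from a channel $P_{Y|N}$ whose input $N$ is the number of defectives in the pool. The channel is arbitrary and may depend on $p$. In the \emph{symmetric noise model}, \eqref{eq:noiseless} is flipped with a fixed probability $\rho \in [0,\frac12)$, so that $\rho=0$ is the noiseless model.

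An estimate of $S$ has $\Npos$ false positives and $\Nneg$ false negatives. We write $\Nerr = \Npos+\Nneg$ and
\begin{equation}
 \pe = \PP[\Npos > \dpos \text{ or } \Nneg > \dneg].
\end{equation}
Each of the integers $\dpos<p-k$ and $\dneg<k$ is either $0$ or $\Theta(k)$, with an arbitrarily small implied constant. This gives four criteria, of which $\dpos=\dneg=0$ is exact recovery.

All limits are as $p\to\infty$, with $k\to\infty$, $k=o(p)$, and $\nu$ tending to a positive constant. We let $\nusymm$ be the solution of $(1-\nu/k)^k=\frac12$, which tends to $\log 2$. Logarithms are natural, $H_2$ is the binary entropy, and $D_2$ is the binary relative entropy.

\subsection{Separate Decoding of Items}

A decoder is \emph{separate} if its decision on item $j$ has the form $\phi_j(\Xv_j,\Yv)\in\{0,1\}$, where $1$ means defective. Consider one test and one defective item. Let $X$ indicate whether the item is in the pool, let $Y$ be the outcome, and put
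\begin{equation}
 \ell(x,y) = \frac{P_{Y|X}(y|x)}{P_Y(y)}, \qquad I_1 = I(X;Y).
\end{equation}
The rule of \cite{Mal80} declares $j$ defective when
\begin{equation}
 L_j := \prod_{i=1}^n \ell\big(X_j^{(i)},Y^{(i)}\big) > \tau, \label{eq:decoder}
\end{equation}
where $i$ indexes the tests. We use $\tau=a/b$, with
\begin{equation}
 a = \frac{p-k}{\dpos+1}, \qquad b = \frac{k}{\dneg+1}. \label{eq:ab}
\end{equation}
This threshold differs from that of \cite{SC18}, which is treated in Remark~\ref{rem:ach}.

\subsection{Related Work}

{\bf Information-theoretic limits.} Under symmetric noise, the best decoder needs asymptotically $k\log\frac pk/(\log 2-H_2(\rho))$ tests for partial recovery with a small fraction of errors. The same holds for exact recovery at low sparsity; see \cite{SC16,AJS19}. Exact thresholds at higher sparsity are given in \cite{CS24}. These results serve here only as benchmarks.

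{\bf Practical algorithms.} Noisy COMP \cite{Cha11} is a separate decoder that counts the negative tests containing an item. It is analyzed through binomial tail bounds in \cite{GJLR}, which mainly concerns constant-column designs. Counting rules for other test functions appear in \cite{CJZ}, and \cite{CGHWZ} studies computational limits in the noiseless model.

{\bf Separate decoding of items.} The analysis in \cite{SC18}, also presented in \cite[Sec.~3.5]{AJS19}, first reduces each recovery criterion to a tail bound for $\log L_j$. That reduction is short, and most of the work goes into the tails. In the noiseless model, the sum is split into two parts, which are handled by the Chernoff and Hoeffding inequalities. Under symmetric noise, Bernstein's inequality is combined with expansions of the mean and variance, and a further expansion gives $I_1$ for general $\nu$. For other channels, the mean, variance and range of $\log \ell$ are all assumed to have the right order.

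The closest precedent for our method is due to Laarhoven \cite{Laa14b}, who bounds both errors of \eqref{eq:decoder} by moments of $\ell$. His guarantee is that at least one defective is caught and no other item is accused. He expands the moments to first order in the exponent, without a remainder uniform in $k$, and treats large $k$ for particular channels. In \cite{Laa14a} he shows, again for particular channels, that the tests omitting an item contribute little to $I_1$. Lemma~\ref{lem:moments} below gives inequalities of both kinds for all channels and all $k$.

{\bf Tools.} Lemma~\ref{lem:risk} applies the classical Bayes test and its Chernoff bound \cite{Che52,HR70}; a similar use in community detection appears in \cite{AS15}. The bound \eqref{eq:chi} is a special case of the maximal correlation theorem of Dembo, Kagan and Shepp \cite{DKS01}. The series estimate \eqref{eq:series} is the usual one behind Bernstein's inequality \cite[Ch.~2]{BLM13}. We prove each of these in the form needed.

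\subsection{Contributions}

We derive the achievability and converse bounds of \cite{SC18} from two short lemmas, as follows.
\begin{itemize}
\item Theorem~\ref{thm:ach} and Corollary~\ref{cor:ach} give the near-optimality results. They contain Corollaries 3(ii)--(iii), 4(ii)--(iii) and 5 of \cite{SC18}, and its low-sparsity bound for general noise.
\item Theorem~\ref{thm:explicit} gives the explicit bounds at every sparsity when no false negatives are allowed. It contains Corollaries 1, 2, 3(i) and 4(i) of \cite{SC18}.
\item Theorem~\ref{thm:conv} and Corollary~\ref{cor:conv} give the converse, which is Corollary 6 of \cite{SC18}.
\end{itemize}
The intermediate Theorems 1--7 of \cite{SC18} are not used, but they are recovered in Remarks~\ref{rem:ach} and~\ref{rem:conv}.

The simplification has three sources. First, a $\chi^2$ bound controls the moments of $\ell$ for all channels at once, so Theorems~\ref{thm:ach} and~\ref{thm:conv} need no assumption on the variance or range of $\log\ell$. Second, Jensen's inequality removes the tests that omit the item. These tests are the reason for the splitting argument and the expansions in \cite{SC18}. Without them, the noiseless and symmetric models reduce to a constant and to a two-valued random variable. Third, one formula for the weighted error covers the four criteria and the converse. Our contribution is this proof; we claim no new record for the number of tests.

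\section{Achievability Results with Exact and Partial Recovery}

\subsection{Additional Notation}

Let $P$ be the joint law of $(X,Y)$ and let $Q=P_X\times P_Y$. Discarding outcomes with $P_Y(y)=0$, we have $\ell=P/Q$. The pair $(\Xv_j,\Yv)$ has law $P^n$ given $j\in S$. It has law $Q^n$ given $j\notin S$, since the column is then independent of the outcomes.

Unless marked otherwise, expectations involving $\ell$ and $L:=L_1$ are under $P$ and $P^n$. Under these laws both variables are positive, $\EE[\log\ell]=I_1$, and $\EE[L^s]=(\EE[\ell^s])^n$. Let $Z$ have the law of $\log\ell(X,Y)$ given $X=1$, and define
\begin{equation}
 D=\EE[Z], \qquad G(s) = 1-\EE[e^{-sZ}].
\end{equation}
The function $G$ is concave, and $G(0)=0$. Finally, let
\begin{equation}
 A = \begin{cases} \log p & \text{if } \dpos=0,\\ \log\frac pk & \text{if } \dpos=\Theta(k).\end{cases}
\end{equation}
Then $A\to\infty$ and $a=O(e^A)$. Also $b\ge1$, with $b=k$ if $\dneg=0$ and $b=O(1)$ otherwise.

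\subsection{Initial Non-Asymptotic Bound}

\begin{lem} \label{lem:risk} {\em (Weighted error)}
For all $a,b>0$ and every decision rule $\phi$,
\begin{equation}
 a\,Q^n[\phi=1] + b\,P^n[\phi=0] \ge \EE\big[\min\{a/L,\,b\}\big], \label{eq:risk}
\end{equation}
with equality for $\phi=\mathbf{1}\{L>a/b\}$. Consequently, the decoder \eqref{eq:decoder}--\eqref{eq:ab} satisfies, for all $s\in[0,1]$,
\begin{equation}
 \pe \le a^s b^{1-s}\big(\EE[\ell^{-s}]\big)^n. \label{eq:pe}
\end{equation}
\end{lem}
\begin{proof}
Each observation $\omega$ contributes either $aQ^n(\omega)$ or $bP^n(\omega)$ to the left side of \eqref{eq:risk}. The threshold rule always selects the smaller one, and these minima sum to the right side. With $a,b$ as in \eqref{eq:ab}, Markov's inequality gives
\begin{equation}
 \pe \le \frac{\EE[\Npos]}{\dpos+1}+\frac{\EE[\Nneg]}{\dneg+1} = aQ^n[\phi=1]+bP^n[\phi=0]. \label{eq:markov}
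\end{equation}
Now use $\min\{a/L,b\}\le (a/L)^s b^{1-s}$.
\end{proof}

\subsection{Moment Bounds}

\begin{lem} \label{lem:moments} {\em (A single test)}
For every channel $P_{Y|N}$,
\begin{align}
 \EE[\ell^{s}] &\le 1+sI_1+s^2/k && (-1\le s\le1), \label{eq:univ}\\
 \EE[\ell^{-s}] &\le 1-qG(s) && (0\le s\le 1), \label{eq:drop}\\
 0&\le kI_1-\nu D\le q. \label{eq:mi}
\end{align}
\end{lem}
\begin{proof}
Let $\pi(Y)=\PP[X=1\,|\,Y]$. The $k$ defectives are interchangeable, so $\pi(Y)=\EE[N\,|\,Y]/k$. Hence $\pi$ has mean $q$, and
\[
 \var[\pi] \le \var[N]/k^2 = q(1-q)/k.
\]
By Bayes' rule, $\ell(1,y)=\pi(y)/q$ and $\ell(0,y)=(1-\pi(y))/(1-q)$. Equivalently,
\[
 \ell(x,y)-1 = \frac{(x-q)(\pi(y)-q)}{q(1-q)}.
\]
Since $X$ and $Y$ are independent under $Q$, we get
\begin{equation}
 \EE_Q[(\ell-1)^2] = \frac{\var[\pi]}{q(1-q)} \le \frac1k. \label{eq:chi}
\end{equation}

For real $z$ and $|s|\le1$,
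\[
 e^{sz}-1-sz \le e^{sz}+e^{-sz}-2 \le s^2(e^z+e^{-z}-2).
\]
The first step is $e^{-sz}\ge1-sz$, and the second compares power series term by term. Put $z=\log\ell$ and take expectations. This proves \eqref{eq:univ}, because $\EE[(\ell-1)^2/\ell]\le\EE_Q[(\ell-1)^2]\le 1/k$.

Next, $\EE[\ell^{-1}\,|\,X=0]\le\sum_y P_Y(y)=1$. Jensen's inequality then gives $\EE[\ell^{-s}\,|\,X=0]\le1$ for $s\in[0,1]$. Thus $\EE[\ell^{-s}]\le 1-q+q\,\EE[e^{-sZ}]$, which is \eqref{eq:drop}.

Finally, $I_1-qD=(1-q)\EE[\log\ell\,|\,X=0]$. The last expectation is a relative entropy, so it is nonnegative. It is at most
\[
 \EE[\ell-1\,|\,X=0]=\frac{\var[\pi]}{(1-q)^2}\le\frac{q}{k(1-q)},
\]
and \eqref{eq:mi} follows.
\end{proof}

\subsection{Asymptotic Analysis}

\begin{thm} \label{thm:ach} {\em (Achievability, general noise)}
Fix $c,\eta\in(0,1)$ and put $\kappa=c\eta^2/8$. If $kI_1\ge c$ and
\begin{equation}
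 n\ge(1+\eta)\frac{A}{I_1},
\end{equation}
then the decoder \eqref{eq:decoder}--\eqref{eq:ab} has $\pe=O(be^{-\kappa A})$. In particular, $\pe\to0$ if $\dneg=\Theta(k)$, and also if $\dneg=0$ and $k=O(p^{\kappa/2})$.
\end{thm}
\begin{proof}
Take $s=c\eta/4$, so that $s^2/k\le sI_1\eta/4$ and $s\eta/2=\kappa$. Applying \eqref{eq:univ} at $\pm s$ and using $1+x\le e^x$,
\begin{equation}
 \EE[L^{\pm s}]\le\exp\big(snI_1(\pm1+\eta/4)\big). \label{eq:both}
\end{equation}
Since $(1+\eta)(1-\eta/4)\ge1+\eta/2$, the bound \eqref{eq:pe} gives $\pe\le b\,a^se^{-s(1+\eta/2)A}=O(be^{-\kappa A})$. If $\dneg=\Theta(k)$, then $b=O(1)$. If $\dneg=0$ and $k=O(p^{\kappa/2})$, then $be^{-\kappa A}\le k^{1+\kappa}p^{-\kappa}\to0$.
\end{proof}

\subsection{Applications to Specific Models}

Write $\rho\star x=\rho(1-x)+(1-\rho)x$, and define
\begin{equation}
 C(\rho,\nu)=\nu D_2(\rho\,\|\,\rho\star e^{-\nu})>0.
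\end{equation}
Note that $C(\rho,\log2)=(\log2)(\log2-H_2(\rho))$, which is $(\log2)^2$ when $\rho=0$.

\begin{cor} \label{cor:ach} {\em (Noiseless and symmetric models)}
For $\rho\in[0,\frac12)$, we have $kI_1=C(\rho,\nu)(1+o(1))$. Hence, for fixed $\eta>0$,
\begin{equation}
 n\ge(1+\eta)\frac{kA}{C(\rho,\nu)} \label{eq:symm}
\end{equation}
ensures $\pe\to0$ if $\dneg=\Theta(k)$. It also does so if $\dneg=0$ and $k=O(p^\theta)$ for a sufficiently small constant $\theta>0$.
\end{cor}
\begin{proof}
We have $P_{Y|X}(0|1)=\rho$ and $P_Y(0)=\rho\star(1-q)^k$. Therefore $D=D_2(\rho\,\|\,\rho\star(1-q)^k)$, where $(1-q)^k=e^{-\nu}+o(1)$. Apply \eqref{eq:mi}, and then Theorem~\ref{thm:ach} with a smaller $\eta$.
\end{proof}

For $\nu=\nusymm$, the bound \eqref{eq:symm} is within a factor $\log 2$ of the optimum in two cases: at every sparsity when both kinds of error are allowed, and as $\theta\to0$ for exact recovery.

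It remains to treat $\dneg=0$ at every sparsity. The parameter $\delta$ below may depend on $p$, so each bound may be minimized over $\delta$, as it is in \cite{SC18}.

\begin{thm} \label{thm:explicit} {\em (Explicit bounds, no false negatives)}
Let $\dneg=0$, fix $\eta>0$, and let $\delta\in(0,1)$. The decoder \eqref{eq:decoder}--\eqref{eq:ab} has $\pe\to0$ in each of the following cases.

(i) The model is noiseless, $\nu=\nusymm$, and
\begin{equation}
 n\ge\frac{(1+\eta)k}{(\log2)^2}\max\bigg\{\frac{A}{1-\delta},\,\frac{\log k}{h(\delta)}\bigg\}, \label{eq:exp1}
\end{equation}
where $h(\delta)=\delta+(1-\delta)\log(1-\delta)$.

(ii) The noise is symmetric with $\rho>0$, $\nu=\nusymm$, and
\begin{multline}
 n\ge(1+\eta)k\max\bigg\{\frac{A}{\cmean(1-\delta)},\\ \frac{(\cvar+\frac13\cmean\cmax\delta)\log k}{\frac12\cmean^2\delta^2}\bigg\}, \label{eq:exp2}
\end{multline}
where $\cmean=C(\rho,\log2)$, $\cmax=\log\frac1{2\rho}$, and
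\[
 \cvar=(\log2)\big((1-\rho)\log^2(2-2\rho)+\rho\log^2(2\rho)\big).
\]

(iii) The channel and $\nu$ are arbitrary, the quantities $\cmean=kI_1$, $\cvar=k\var[\log\ell]$ and $\cmax=\max|\log\ell|$ are all $\Theta(1)$, and \eqref{eq:exp2} holds.
\end{thm}
\begin{proof}
It suffices to find $s,u,v>0$ with $G(s)\ge su+v$ such that, for large $p$,
\begin{equation}
 nqu\ge\big(1+\tfrac\eta2\big)A, \qquad nqv\ge\big(1+\tfrac\eta2\big)\log k. \label{eq:uv}
\end{equation}
Indeed, let $t=s/(1+s)$ and $M=tA+(1-t)\log k$. Then $M\ge\min\{A,\log k\}\to\infty$. By concavity, $G(t)\ge G(s)/(1+s)\ge tu+(1-t)v$. So \eqref{eq:pe} and \eqref{eq:drop} give
\[
 \pe\le a^tk^{1-t}e^{-nqG(t)}=O(e^{-\eta M/2})\to0.
\]

(i) Here $P_Y$ is uniform, so $Z=\log2$ and $G(s)=1-2^{-s}$. Choose $s$ with $2^{-s}=1-\delta$. Then $G(s)=\delta=su+v$ for $u=(1-\delta)\log2$ and $v=h(\delta)$. Since $q=\nu/k$ and $\nu\to\log2<1$, condition \eqref{eq:exp1} implies \eqref{eq:uv}.

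(ii), (iii) Put $V=\EE[Z^2]$. In both cases $|Z|\le\cmax$, and
\begin{equation}
 \nu D=\cmean(1+o(1)),\qquad \nu V\le\cvar(1+o(1)). \label{eq:const}
\end{equation}
In case (ii), this holds because $Z$ equals $\log(2-2\rho)$ with probability $1-\rho$ and $\log(2\rho)$ otherwise, and $2-2\rho\le\frac1{2\rho}$. In case (iii), it follows from \eqref{eq:mi} and $\nu V\le k\EE[\log^2\ell]=\cvar+\cmean^2/k$.

Let $w=V+\frac13\cmax D\delta$ and $s=\delta D/w$, so that $1-\frac13s\cmax=V/w>0$. As $m!\ge2\cdot3^{m-2}$ for $m\ge2$, the exponential series gives
\begin{equation}
 e^{-sZ}\le1-sZ+\frac{s^2Z^2}{2(1-\frac13s\cmax)}. \label{eq:series}
\end{equation}
Taking expectations yields $G(s)\ge sD-\frac12s^2w=su+v$, where $u=(1-\delta)D$ and $v=\delta^2D^2/(2w)$. By \eqref{eq:const}, condition \eqref{eq:exp2} implies \eqref{eq:uv}, uniformly in $\delta$.
\end{proof}

\begin{rem} \label{rem:ach}
Lemma~\ref{lem:risk} also covers an arbitrary threshold $\tau=e^\gamma$. With weights $(e^\gamma,1)$, it shows that $e^\gamma Q^n[L>e^\gamma]\le1$. Hence \eqref{eq:markov} becomes
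\[
 \pe\le ae^{-\gamma}+b\,P^n[\log L\le\gamma],
\]
which for exact recovery is \cite[Thm.~1]{SC18}. Take $e^\gamma=(p-k)/\delta_1$ if $\dpos=0$, and $e^\gamma=(p-k)/(k\delta_1)$ otherwise. If $\gamma\le nI_1(1-\delta_2)$ and $P^n[\log L\le nI_1(1-\delta_2)]\le\psi_n$, then $\pe\le O(\delta_1)+b\psi_n$. This is the content of \cite[Thms.~2--5]{SC18}. (Theorem~5 there prints the first threshold, but its condition on $n$ corresponds to the second.)
\end{rem}

\section{Converse Results}

The converse uses the same two lemmas with the opposite sign of the exponent. For comparison, a decoder that declares no item defective makes exactly $k$ errors.

\subsection{Asymptotic Analysis}

\begin{thm} \label{thm:conv} {\em (Converse, general noise)}
Fix $c,\eta\in(0,1)$ and put $\kappa=c\eta^2/8$. If $kI_1\ge c$ and
\begin{equation}
 n\le(1-\eta)\frac{\log\frac pk}{I_1},
\end{equation}
then every separate decoder has $\EE[\Nerr]\ge k\big(1-O((k/p)^\kappa)\big)$.
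\end{thm}
\begin{proof}
Let $r=(p-k)/k$. By \eqref{eq:risk} with weights $(r,1)$, the error probability for item $j$ is
\begin{equation}
 \frac kp\big(rQ^n[\phi_j=1]+P^n[\phi_j=0]\big)\ge\frac kp\,\EE\big[\min\{r/L,1\}\big]. \label{eq:item}
\end{equation}
For $s>0$ we have $\min\{r/L,1\}\ge1-(L/r)^s$, as is seen by checking $L\le r$ and $L>r$. Summing over $j$ gives
\[
 \EE[\Nerr]\ge k\big(1-r^{-s}\EE[L^s]\big).
\]
Take $s=c\eta/4$. Since $(1-\eta)(1+\eta/4)\le1-\eta/2$, the bound \eqref{eq:both}, which required only $kI_1\ge c$, gives $\EE[L^s]\le(p/k)^{s-\kappa}$. Finally, $r^{-s}=O((k/p)^s)$.
\end{proof}

\begin{rem} \label{rem:conv}
The right side of \eqref{eq:item} is at least $\frac kpP^n[L\le r]$, which is \cite[Thm.~6]{SC18}. Summing over $j$ gives $\EE[\Nerr]\ge k(1-o(1))$ whenever $P^n[L>r]\to0$. This contains \cite[Thm.~7]{SC18}.
\end{rem}

\subsection{Application to Specific Models}

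\begin{cor} \label{cor:conv} {\em (Noiseless and symmetric models)}
Fix $\rho\in[0,\frac12)$ and $\eta\in(0,1)$. Every separate decoder has $\EE[\Nerr]\ge k(1-o(1))$ if
\begin{equation}
 n\le(1-\eta)\frac{k\log\frac pk}{C(\rho,\nu)}.
\end{equation}
In the noiseless model, the same conclusion holds for every $\nu$ if $n\le(1-\eta)k\log\frac pk/(\log2)^2$.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{thm:conv} and $kI_1=C(\rho,\nu)(1+o(1))$. For the second, put $x=e^{-\nu}$, so that $C(0,\nu)=\log x\cdot\log(1-x)$. The derivative in $x$ is $f(1-x)-f(x)$, where $f(x)=-\frac1x\log(1-x)=\sum_{m\ge1}x^{m-1}/m$ is increasing. The maximum is therefore at $x=\frac12$, and $C(0,\nu)\le(\log2)^2$.
\end{proof}

\section{Conclusion}

The threshold $(\log\frac pk)/I_1$ for separate decoding follows from the two signs of the exponent in \eqref{eq:univ}, for every channel with $I_1=\Omega(1/k)$. The explicit bounds of \cite{SC18} follow from \eqref{eq:drop}, which involves only the tests containing the item.

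As in \cite{SC18}, the converse concerns Bernoulli designs and the mean number of errors. Our argument uses the independence of the tests and the symmetry among the defectives, so arbitrary test matrices would need a further idea.

\begin{thebibliography}{99}

\bibitem{Dor43} R.~Dorfman, ``The detection of defective members of large populations,'' \emph{Ann. Math. Stat.}, vol.~14, no.~4, 1943.

\bibitem{AJS19} M.~Aldridge, O.~Johnson, and J.~Scarlett, ``Group testing: An information theory perspective,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~15, no.~3--4, pp.~196--392, 2019.

\bibitem{Mal80} M.~B. Malyutov and P.~S. Mateev, ``Screening designs for non-symmetric response function,'' \emph{Mat. Zametki}, 1980.

\bibitem{SC18} J.~Scarlett and V.~Cevher, ``Near-optimal noisy group testing via separate decoding of items,'' arXiv:1710.08704, 2017.

\bibitem{SC16} J.~Scarlett and V.~Cevher, ``Phase transitions in group testing,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2016.

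\bibitem{CS24} J.~Chen and J.~Scarlett, ``Exact thresholds for noisy non-adaptive group testing,'' arXiv:2401.04884, 2024.

\bibitem{Cha11} C.~L. Chan, P.~H. Che, S.~Jaggi, and V.~Saligrama, ``Non-adaptive probabilistic group testing with noisy measurements: Near-optimal bounds with efficient algorithms,'' arXiv:1107.4540, 2011.

\bibitem{GJLR} O.~Gebhard, O.~Johnson, P.~Loick, and M.~Rolvien, ``Improved bounds for noisy group testing with constant tests per item,'' arXiv:2007.01376, 2020.

\bibitem{CJZ} X.~Cheng, S.~Jaggi, and Q.~Zhou, ``Generalized group testing,'' arXiv:2102.10256, 2021.

\bibitem{CGHWZ} A.~Coja-Oghlan, O.~Gebhard, M.~Hahn-Klimroth, A.~S. Wein, and I.~Zadik, ``Statistical and computational phase transitions in group testing,'' in \emph{Proc. Conf. Learning Theory}, 2022, arXiv:2206.07640.

\bibitem{Laa14b} T.~Laarhoven, ``Asymptotics of fingerprinting and group testing: Capacity-achieving log-likelihood decoders,'' arXiv:1404.2825, 2014.

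\bibitem{Laa14a} T.~Laarhoven, ``Asymptotics of fingerprinting and group testing: Tight bounds from channel capacities,'' arXiv:1404.2576, 2014.

\bibitem{Che52} H.~Chernoff, ``A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations,'' \emph{Ann. Math. Stat.}, vol.~23, no.~4, 1952.

\bibitem{HR70} M.~E. Hellman and J.~Raviv, ``Probability of error, equivocation, and the Chernoff bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~16, no.~4, 1970.

\bibitem{AS15} E.~Abbe and C.~Sandon, ``Community detection in general stochastic block models: Fundamental limits and efficient algorithms for recovery,'' in \emph{Proc. IEEE Symp. Found. Comput. Sci.}, 2015.

\bibitem{DKS01} A.~Dembo, A.~Kagan, and L.~A. Shepp, ``Remarks on the maximum correlation coefficient,'' \emph{Bernoulli}, vol.~7, no.~2, pp.~343--350, 2001.

\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford Univ. Press, 2013.

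\end{thebibliography}

\end{document}
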